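\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CK}{\mathcal{C}_K}

\begin{document}

\title[Realization of attractors in manifolds]{Controlled homology, natural extensions and realization of attractors in manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which flows can occur on an attractor in a manifold. We show that an attractor of covering dimension $d$ of a flow on a locally compact ANR, or of a compact semiflow on any ANR which is injective on the attractor, is conjugate to an attractor of a flow on a closed manifold of dimension $2d+16$. If it has trivial shape, it is conjugate to the global attractor of a flow on $\mathbb{R}^{2d+16}$. Only continuity is assumed. The flows realized in this way are exactly the finite-dimensional natural extensions of semiflows on compact ANR's. We also treat homeomorphisms, and we characterize the flows carried by isolated non-saddle continua of large codimension.
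\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper deals with the dynamics that can be carried by an attractor or, more generally, by an isolated non-saddle set. The topological theory of these sets is usually developed for flows on locally compact ANR's, and manifolds are brought in when duality or transversality is needed; the work of Barge \cite{Ba} is a typical instance. As far as the topology of the set is concerned, both settings lead to the same answer. Attractors and isolated non-saddle sets have the shape of finite polyhedra \cite{GS,GMRS}, and G\"unther and Segal \cite{GS} proved that every finite-dimensional compactum with such a shape is an attractor of a flow on a manifold. Their flow, like those constructed in \cite{Ba}, is stationary on the set.

Much less is known when the flow on the set is prescribed, and shape is then no longer the only obstruction (Example~\ref{fan}). Williams \cite{Wi} and M.~Barge and Martin \cite{BM} realized certain inverse limits as attractors, in a dimension governed by the space on which the bonding map acts. The question whether the dynamics on a finite-dimensional attractor in an infinite-dimensional space can be reproduced on an attractor in euclidean space goes back to Eden, Foias, Nicolaenko and Temam \cite{EFNT}. Inertial manifolds achieve this when they exist, but they may fail to exist \cite{EKZ}.

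The results closest to ours are the following two. Pinto de Moura, Robinson and S\'anchez-Gabites \cite{PRS} embed the flow on a global attractor $K$ in a differential equation in $\R^n$, assuming that the vector field is Lipschitz on $K$ and that $K-K$ has finite Assouad dimension. Robinson and S\'anchez-Gabites \cite{RS} assume only that $K$ has finite covering dimension, and embed the time-one map in a homeomorphism of $\R^n$. In both cases the new system has an attractor which contains the copy of $K$ and is as close to it as desired. Both papers leave open whether the attractor can be made equal to $K$.

We prove that it can, for every compact semiflow and with no regularity assumptions. We say that $(K,\varphi)$ is an attractor of a semiflow if the semiflow has an attractor on which it is conjugate to $\varphi$. The remaining terms are recalled below.

\begin{theorem}\label{main}
Let $d\geq1$ and let $\varphi$ be a flow on a compactum $K$ of covering dimension at most $d$. The following statements are equivalent.
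\begin{enumerate}
\item[(a)] $(K,\varphi)$ is an attractor of a compact semiflow on an ANR.
\item[(b)] $\varphi$ is conjugate to the natural extension of a semiflow on a compact ANR.
\item[(c)] $(K,\varphi)$ is the global attractor of a semiflow on a compact ANR of dimension at most $d+6$.
\item[(d)] $(K,\varphi)$ is an attractor of a flow on a closed manifold of dimension $2d+16$.
\end{enumerate}
If they hold and $K$ has trivial shape, then $(K,\varphi)$ is the global attractor of a flow on $\R^{2d+16}$.
\end{theorem}

The ANR's in (a) and (b) may be infinite-dimensional. Condition (a) covers all flows on locally compact ANR's, and also compact semiflows on Banach spaces, whose global attractors have trivial shape. The dimension in (d) depends on $d$ alone, so the theorem has content even for a smooth flow on $\R^N$ with $N$ much larger than $d$. The coefficient $2$ cannot be lowered for global attractors (Example~\ref{flores}); we have not tried to optimize the additive constant. The flows we produce are continuous, and we do not claim that they come from vector fields.

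The difficulty is the following. It is easy to cut the phase space down to an invariant skeleton of bounded dimension, but this creates homology arbitrarily close to $K$. Cells attached to kill that homology need trajectories of their own, and these create new homology one dimension higher. We stop this process by folding all the discarded cells into finitely many dimensions at once. The algebra is inspired by Wall's finiteness theory \cite{Wa} and by Thomason's work on dense subcategories \cite{Th}, and it is carried out with continuous control in the sense of \cite{ACFP}. In the passage to manifolds we use inverse limits as in \cite{BM}, and a product with an interval as in \cite{FL}.

We now fix the terminology and state the results that we shall quote. Maps are continuous, spaces are metrizable unless otherwise indicated, and metrics are bounded by $1$.

\textbf{Semiflows and attractors.} A \emph{semiflow} on $E$ is a continuous action $S$ of $[0,\infty)$. A non-empty compactum $K$ with $S_tK=K$ for all $t$ \emph{attracts} a set $O$ if $\sup_{x\in O}\dist(S_tx,K)\to0$ as $t\to\infty$. It is an \emph{attractor} if it attracts one of its neighborhoods, and a \emph{global attractor} if it also attracts every compact set. Attractors are stable, and for flows on locally compact spaces they are the asymptotically stable compacta. We call $S$ \emph{compact} if the attractor under consideration has a neighborhood $O$ such that $S_tO$ has compact closure for every $t>0$. This is automatic if $E$ is locally compact. The same terms are used for maps.

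\textbf{Natural extensions.} The \emph{natural extension} of a semiflow $\psi$ on a compactum $A$ is the shift flow on the space $\widehat A$ of backward trajectories $x:(-\infty,0]\to A$. This space is homeomorphic to the inverse limit of $A$ with bonding map $\psi_1$. The natural extension of a map is defined in the same way.

\textbf{ANR's and Z-sets.} We refer to \cite{Hu} for the theory of retracts. We shall use that, given a compactum $C$ in an ANR $W$, there are a finite polyhedron $P$ with $\dim P\leq\dim C$ and maps $C\to P\to W$ whose composition is homotopic to the inclusion by a homotopy with arbitrarily small tracks. A closed subset $Z$ of an ANR $X$ is a \emph{Z-set} if there is a homotopy $h_s$ of $X$ with $h_0=\id$ and $h_s(X)\cap Z=\emptyset$ for $s>0$.

\textbf{Shape theory.} A compactum in an ANR has \emph{trivial shape} if it is contractible in each of its neighborhoods. Global attractors in Banach spaces have this property \cite{KR}. Conversely, an ANR $X$ containing a global attractor of trivial shape, for a semiflow or for a homeomorphism, is contractible. Indeed, the dynamics carries each compact set into a neighborhood of the attractor which is contractible in $X$, so all the homotopy groups of $X$ vanish.

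\textbf{Manifolds.} Our manifolds are topological and need not be connected. Let $n\geq5$.
\begin{enumerate}
\item[(M1)] Let $B_1$, $B_2$ be compact ANR's and $Z_i\subset B_i$ Z-sets such that $B_i\setminus Z_i$ is an open $n$-manifold. The union of $B_1$ and $B_2$ along a homeomorphism $Z_1\to Z_2$ is a closed $n$-manifold (Ancel and Guilbault \cite{AG}).
\item[(M2)] A surjective self-map of a closed $n$-manifold $M$ whose point inverses have trivial shape is a uniform limit of homeomorphisms (Siebenmann \cite{Si2}). The inverse limit of such a map is therefore homeomorphic to $M$ (Brown \cite{Br}).
\item[(M3)] A closed $n$-manifold homotopy equivalent to a sphere is a sphere (Newman \cite{Ne}). The product of a contractible open $n$-manifold with $\R$ is simply connected at infinity, and hence homeomorphic to $\R^{n+1}$ (Siebenmann \cite{Si1}).
\end{enumerate}
For regular neighborhoods and general position see \cite{RoSa}.

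The rest of the paper is organized in four sections. In section~\ref{sec:2} we replace the phase space by a telescope of finite polyhedra (Proposition~\ref{telescope}). Section~\ref{sec:3} contains the central step, the reduction of its dimension (Theorem~\ref{reduction}). In section~\ref{sec:4} we pass to manifolds and complete the proof of Theorem~\ref{main}. In section~\ref{sec:5} we derive the results on homeomorphisms (Theorem~\ref{discrete}) and on non-saddle sets (Corollary~\ref{nonsaddle}), and we give two examples.

\section{Telescopes over an attractor}\label{sec:2}

Our first task is to describe the dynamics near an attractor by finite data at each scale. Until the end of section~\ref{sec:4} we keep $K$, $\varphi$ and $d$ as in Theorem~\ref{main}.

\begin{definition}
A \emph{$K$-space} is a space $X$ containing $K$, and we write $X^\circ=X\setminus K$. A \emph{$K$-map} from $X$ to $Y$ is a map, defined on a neighborhood of $K$, which is the identity on $K$ and sends points of $X^\circ$ to $Y^\circ$. A \emph{$K$-homotopy} is a homotopy through $K$-maps on a fixed neighborhood.

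We call $Y$ \emph{final} if every $K$-space admits a $K$-map to $Y$, unique up to $K$-homotopy. We call $Y$ \emph{$k$-regular} if $K$ lies in the closure of $Y^\circ$ and every neighborhood $O$ of a point of $K$ contains a neighborhood $O'$ of that point such that all maps $S^i\to O'\setminus K$ with $0\leq i\leq k$ are null-homotopic in $O\setminus K$. It is \emph{regular} if this holds for all $k$.
\end{definition}

\begin{lemma}\label{final}
Let $X$ and $Y$ be $K$-spaces.
\begin{enumerate}
\item[(i)] If $Y$ is an ANR and $K$ is a Z-set in $Y$, then $Y$ is final and regular.
\item[(ii)] Suppose that the identity of $X$ is $K$-homotopic to a composition of $K$-maps $X\to Y\to X$. If $Y$ is final and regular, so is $X$.
\item[(iii)] If $X$ is compact, finite-dimensional and regular and $X^\circ$ is an ANR, then $X$ is an ANR and $K$ is a Z-set in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
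(i) Let $h_s$ push $Y$ off $K$. A small sphere in $Y^\circ$ bounds a small disk in $Y$, whose interior can be pushed off $K$ with $h$. This gives regularity. The identity of $K$ extends to a map $g$ from a neighborhood of $K$ in $X$ to $Y$, and $x\mapsto h_{\dist(x,K)}g(x)$ is a $K$-map. In the same way, two $K$-maps are joined near $K$ by a homotopy $g_s$ relative to $K$, and $h_{s(1-s)\dist(x,K)}g_s(x)$ is a $K$-homotopy between them.

Part (ii) follows from the definitions. For (iii), the theorem of Eilenberg and Wilder \cite{EW}, in the form given in \cite[\S2]{To}, says that regularity makes $X$ locally $k$-connected for all $k$ and $K$ locally homotopy negligible. Since $X$ is finite-dimensional it is an ANR, and a closed locally homotopy negligible subset of an ANR is a Z-set \cite[\S2]{To}.
\end{proof}

We shall often compactify by $K$ in the following way. Let $X^\circ$ be locally compact and separable. Assign to each of its points a \emph{location} in $K$, so that the oscillation of the location tends to zero at infinity. We declare that a sequence converges to $x\in K$ if it leaves every compact subset of $X^\circ$ and its locations converge to $x$. Then $X^\circ\cup K$ is a compactum. To see this, embed $K$ in the Hilbert cube $Q$, use a partition of unity to replace the location by a continuous map to $Q$, and take the graph of this map in the product of $Q$ with the one-point compactification of $X^\circ$.

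A \emph{$K$-complex} is a compact $K$-space $X$ such that $X^\circ$ is a locally finite CW complex in which the carriers of the cells have diameters tending to zero. Here the carrier of a cell is the smallest subcomplex containing it. By cellular approximation, $K$-maps and $K$-homotopies between $K$-complexes may be assumed cellular.

Since $\dim K\leq d$, it is the limit of an inverse sequence of polyhedra of dimension at most $d$. The mapping telescope of this sequence, compactified by $K$, is an ANR in which $K$ is a Z-set \cite{Kr}. After subdivision it is a final $K$-complex of dimension at most $d+1$, which we denote by $T$. It has no relation to the dynamics.

Suppose now that $(K,\varphi)$ is an attractor of a semiflow $S$ on $E$. Put
\[
t_j=\sum_{i=1}^j\frac1i,\qquad \tau_j=t_{j+1}-t_j,\qquad \delta_j(x,y)=\max_{0\leq t\leq j}\dist(S_tx,S_ty).
\]
Each $\delta_j$ is a metric compatible with the topology of $E$. We call $x_j,x_{j+1},\ldots$ an \emph{approximate orbit} if $\delta_l(x_{l+1},S_{\tau_l}x_l)\leq4\cdot2^{-l}$ for each $l$. The triangle inequality then gives
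\begin{equation}\label{shadow}
\dist(x_i,S_{t_i-t_j}x_j)\leq8\cdot2^{-j}\quad\text{whenever } 0\leq t_i-t_j\leq j.
\end{equation}

\begin{proposition}\label{telescope}
Suppose that $E$ is an ANR and $S$ is compact. There are finite simplicial complexes $P_j$, $j\geq1$, with $\dim P_j\leq\dim E$, maps $a_j:P_j\to E$ whose images tend to $K$, and cellular maps $s_j:P_j\to P_{j+1}$ with the following properties.
\begin{enumerate}
\item[(T1)] For $z\in P_j$ we have $\delta_j(a_{j+1}s_jz,S_{\tau_j}a_jz)\leq2\cdot2^{-j}$. The image under $a_j$ of each simplex has $\delta_{j+1}$-diameter at most $2^{-j}$.
\item[(T2)] Let $U^\circ$ be the telescope of the maps $s_j$, formed by the cylinders $P_j\times[t_j,t_{j+1}]$, and locate $(z,t)$ at a point of $K$ nearest to $a_jz$. Then $U=U^\circ\cup K$ is a final and regular $K$-complex.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be an open neighborhood of $K$ which is attracted by $K$ and such that $S_tO$ has compact closure for $t>0$. Choose a continuous strictly increasing function $g$ with $g(0)=0$ and $g(\dist(S_tx,K))\leq e^{-3t}$ for all $x\in O$ and $t\geq0$. Then
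\[
\ell(x)=\sup_{t\geq0}e^{2t}g(\dist(S_tx,K))
\]
is continuous on $O$ and vanishes exactly on $K$. Fix $c\in(0,1)$ so small that the closed set $\{g(\dist(\cdot,K))\leq c\}$ lies in $O$, and let $W(t)=\{x\in O\mid\ell(x)<ce^{-t}\}$. On $W(0)$ we have $\ell(S_sx)\leq e^{-2s}\ell(x)$. Hence the open sets $W(t)$ decrease to $K$, and $S_sW(t)\subset W(t+s)$. Write $W_j=W(t_j)$ for $j\geq0$. The closure of $S_{\tau_j}W_j$ is a compact subset of the ANR $W_{j+1}$.

Applying the approximation by polyhedra to this compactum, we obtain $P_{j+1}$ and maps
\[
b_j:W_j\to P_{j+1},\qquad a_{j+1}:P_{j+1}\to W_{j+1},
\]
such that $a_{j+1}b_j$ is homotopic to $S_{\tau_j}$ in $W_{j+1}$ with tracks of $\delta_j$-diameter at most $2^{-j}$. Triangulate each $P_j$ so finely that the second condition of (T1) holds. After subdividing $P_j$ again, let $s_j$ be a simplicial approximation to $b_ja_j$. It remains cellular when its target is subdivided. This proves (T1). Since $\tau_j\to0$ and $W_j$ tends to $K$, the displacement of $S_u$ on $W_j$ for $0\leq u\leq2\tau_j$ tends to zero. It follows that $U$ is a $K$-complex.

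Consider the sequence $P_1\to W_1\to P_2\to W_2\to\cdots$. The telescopes of its two alternating subsequences are homotopy equivalent, and replacing bonding maps by homotopic ones does not change a telescope up to homotopy equivalence. So $U^\circ$ is homotopy equivalent to the telescope $\Theta$ of the maps $S_{\tau_j}:W_j\to W_{j+1}$, to which we give the quotient topology. The standard equivalences and homotopies move each point over a bounded number of steps of the sequence and along the given homotopies. Thus they change both $t$ and the position in $E$ by amounts which tend to zero as $t\to\infty$.

We compare $\Theta$ with $H=\{(x,t)\mid t\geq t_1,\ x\in W(t)\}$. Write $\tau=\tau_j$ and denote the points of the $j$-th cylinder of $\Theta$ by $[x,u]$, where $0\leq u\leq\tau$ and $[x,\tau]=S_\tau x\in W_{j+1}$. Define $\alpha:\Theta\to H$ and $\beta:H\to\Theta$ by $\alpha[x,u]=(S_ux,t_j+u)$ and
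\[
\beta(x,t_j+u)=
\begin{cases}
[x,2u]&\text{if } u\leq\tau/2,\\
S_{2(\tau-u)}x\in W_{j+1}&\text{if } u\geq\tau/2.
\end{cases}
\]
Then $\beta\alpha[x,u]=[S_{v(u)}x,w(u)]$, where $(v,w)$ is a path in $[0,\tau]^2$ from $(0,0)$ to $(0,\tau)$ which does not depend on $x$. The linear homotopy from this path to $u\mapsto(0,u)$ gives $\beta\alpha\simeq\id$. Again all displacements tend to zero.

Finally, $(x,t)\mapsto(x,ce^{-t}-\ell(x))$ identifies $H$ with the complement of $K$ in a neighborhood of $K$ in
\[
Y=(E\times(0,1])\cup(K\times\{0\}).
\]
The space $Y$ is an ANR with $K$ as a Z-set, because it can be pushed instantly into the ANR $E\times(0,1]$. We have factored the identity of $U$ through $Y$ up to $K$-homotopy, so Lemma~\ref{final} gives (T2).
\end{proof}

\begin{remark}\label{paths}
Let $e_l\subset P_l$, $l\geq j$, be closed simplices such that $s_l(e_l)$ meets $e_{l+1}$. By (T1), any points $x_l\in a_l(e_l)$ form an approximate orbit. In particular, by \eqref{shadow}, the semiflow on $U^\circ$ which increases $t$ at unit speed extends continuously to $U$ by $\varphi$. Its global attractor is $K$.
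\end{remark}

\section{Controlled chain complexes and reduction of the dimension}\label{sec:3}

The dimensions of the polyhedra $P_j$ are in general unbounded. In this section we show how to bound them in terms of $d$. We keep the telescope $U$ of Proposition~\ref{telescope} fixed.

Let $\CK$ be the following additive category. An object is a free abelian group with a countable basis whose elements have locations in $K$. A morphism is given by a matrix with finitely many non-zero entries in each row and column such that, for each $\varepsilon>0$, only finitely many non-zero entries join basis elements located more than $\varepsilon$ apart. Matrices which differ in finitely many entries define the same morphism.

A \emph{complex} is an object of $\CK$ with a grading of its basis and a differential of degree $-1$. It may be unbounded. Chain maps and chain homotopies are also required to be morphisms of $\CK$ as a whole, not just degree by degree. Shifts, written $C[1]_n=C_{n-1}$, and mapping cones are defined as usual, and the homotopy category of complexes is triangulated.

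The cellular chains of $X^\circ$, for a $K$-complex $X$, form a complex $C(X)$ in which a cell is located at a nearest point of $K$. Cellular $K$-maps and $K$-homotopies induce chain maps and chain homotopies.

By a \emph{neighborhood} of $x\in K$ in a basis we mean the set of basis elements located within some $\varepsilon>0$ of $x$, with finitely many removed. A complex is \emph{locally acyclic} in degree $i$ if, for each neighborhood of each $x\in K$, there is another one all of whose $i$-cycles bound in the first. This property is invariant under chain equivalence.

\begin{lemma}\label{hurewicz}
Let $a\geq2$ and let $X$ be an $(a-1)$-regular $K$-complex. Every neighborhood $O$ of a point of $K$ contains a neighborhood $O'$ of that point such that:
\begin{enumerate}
\item[(i)] every cycle of degree $a$ or $a+1$ in $O'\setminus K$ is homologous in $O\setminus K$ to a sphere;
\item[(ii)] two maps $S^a\to O'\setminus K$ which are homologous in $O'\setminus K$ are homotopic in $O\setminus K$;
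\item[(iii)] every cycle of degree between $1$ and $a-1$ in $O'\setminus K$ bounds in $O\setminus K$.
\end{enumerate}
In particular, if $C(X)$ is locally acyclic in degree $a$, then $X$ is $a$-regular.
\end{lemma}

\begin{proof}
Choose $O'=O_0\subset O_1\subset\cdots\subset O_a=O$, each inclusion being as in the definition of $(a-1)$-regularity. Let $G$ be a CW model of $O'\setminus K$. Cell by cell, the map $G\to O\setminus K$ extends over the cone on the $(a-1)$-skeleton of $G$. It therefore factors through an $(a-1)$-connected complex. For such a complex the Hurewicz homomorphism is bijective in degree $a$ and, since $a\geq2$, surjective in degree $a+1$.
\end{proof}

Write $C=C(U)$, and let $C^q\subset C$ be the complex of the telescope of the $q$-skeleta of the $P_j$. The quotient $L_q=C^q/C^{q-1}$ has two generators for each $q$-simplex $e$ of each $P_j$. They are $e$ itself, in degree $q$, and $\hat e=e\times[t_j,t_{j+1}]$, in degree $q+1$. We say that they have \emph{level} $j$. With suitable orientations,
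\[
\partial\hat e=Fe-e,
\]
where $F$ is induced by the maps $s_j$ and raises the level by one.

\begin{definition}
A \emph{layer of degree $m$} is a complex of the form $\bigoplus_{q\in J}L_q[m-q]$, where $J$ is any set of non-negative integers. A complex is \emph{layered} if it has a finite filtration, by subcomplexes spanned by basis elements, whose successive quotients are layers.
\end{definition}

A layer has only finitely many generators at each level, because each $P_j$ is finite. Shifts of layered complexes are layered. So are the cones of arbitrary chain maps between layered complexes; such maps need not respect the levels or commute with $F$.

\begin{proposition}\label{folding}
Let $p=d+1$. The complex $C/C^p$ is chain equivalent to a layered complex whose layers have degrees between $p+1$ and $p+4$.
\end{proposition}

\begin{proof}
Since $U$ and $T$ are final, the identity of $U$ is $K$-homotopic to a composition $U\to T\to U$. As $\dim T\leq d+1$, we obtain a morphism $\Gamma:C\to C$ of degree one with
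\[
\partial\Gamma+\Gamma\partial=\id\quad\text{in all degrees}\geq d+2.
\]

Let $q\geq p$. The complex $C/C^q$ begins in degree $q+1$ and agrees with $C$ in degrees $\geq q+2$. Define $\Gamma_q$ on it to be $\Gamma$ in degrees $\geq q+2$ and zero in degree $q+1$. The chain map $\id-\partial\Gamma_q-\Gamma_q\partial$ vanishes in degrees $\geq q+3$. So it takes values in the subcomplex $C^{q+2}/C^q$, and it is a homotopy section of the inclusion $C^{q+2}/C^q\subset C/C^q$.

Now let $q$ run through $p,p+2,p+4,\ldots$ and put
\[
Y=\bigoplus_q(C^{q+2}/C^q)[-q-1]\ \subset\ \bigoplus_q(C/C^q)[-q-1]=Z\oplus R.
\]
Here $Z=(C/C^p)[-p-1]$ is the first summand on the right and $R$ is the sum of the others. Each generator of $C$ occurs in only finitely many summands, and all the $\Gamma_q$ come from the single morphism $\Gamma$. Hence these sums are complexes in $\CK$, and the inclusion $Y\subset Z\oplus R$ has a homotopy section in $\CK$. Its quotient is
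\[
\bigoplus_q(C/C^{q+2})[-q-1]=R[2].
\]
The triangle $R[1]\to Y\to Z\oplus R\to R[2]$ therefore splits, and
\begin{equation}\label{split}
Y\simeq Z\oplus R\oplus R[1].
\end{equation}

The complex $Y$ is layered, with one layer of degree $0$ and one of degree $1$. Let $\epsilon:Y\to Y$ correspond under \eqref{split} to the map which is zero on $R$ and the identity on $Z\oplus R[1]$. The cone $Y'$ of $\epsilon$ is layered, with layers of degrees between $0$ and $2$, and $Y'\simeq R\oplus R[1]$. Let $Y'\to Y$ correspond to the inclusion of $R\oplus R[1]$ in \eqref{split}. Its cone is equivalent to $Z$, and it is layered with layers of degrees between $0$ and $3$. Shifting by $p+1$ completes the proof.
\end{proof}

We next turn layers into trajectories. A \emph{flow complex} is a finite-dimensional $K$-complex with a semiflow which extends $\varphi$ and has $K$ as its global attractor.

\begin{proposition}\label{attaching}
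Let $X$ be a $1$-regular flow complex. Let $D$ be a complex, locally acyclic in degrees $\geq2$, which contains $C(X)$ as a subcomplex spanned by basis elements. Suppose that $D/C(X)$ is layered, with layers of degrees between $3$ and $m$. Then $X$ is contained in a regular flow complex of dimension at most $\max(\dim X,m+1)$.
\end{proposition}

\begin{proof}
We use induction on the number of layers. If there are none, $X$ is regular by Lemma~\ref{hurewicz}.

Otherwise, note that for degree reasons the differential has no component from a layer to one of higher degree. So among the layers of least degree, the first one in the filtration is a subcomplex of $D/C(X)$. Call it $L$ and let $a+1\geq3$ be its degree. Since $D$ agrees with $C(X)$ in degrees $\leq a$, Lemma~\ref{hurewicz} shows that $X$ is $(a-1)$-regular.

A family of chains or maps in $X^\circ$ indexed by the generators of $L$ will be called \emph{small} if the distance from each member to the location of its generator tends to zero with the level, uniformly over the points of that member. As $K$ is compact, Lemma~\ref{hurewicz} holds uniformly on $K$. Applied to small families it therefore produces small families, apart from finitely many generators. We discard the generators of $L$ below a sufficiently high level. This does not change $D$ as an object of $\CK$, and the remaining generators are closed under $F$.

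\emph{Step 1. The cells $e$.} The boundaries $\partial e$, taken in $D$, are small $a$-cycles of $X^\circ$. By Lemma~\ref{hurewicz}(i) there are small cellular maps $f_e:S^a\to X^\circ$ with cycles $\partial e+\partial c_e$, where the $c_e$ are small chains. We replace each generator $e$ of $D$ by $e+c_e$, which is an automorphism in $\CK$, and attach a cell $e$ to $X^\circ$ along $f_e$.

\emph{Step 2. The cells $\hat e$.} In $D$ we have $\partial\hat e=Fe-e+\gamma_e$, where the $\gamma_e$ are small $(a+1)$-chains of $X^\circ$. We construct a map $G_e$ on the unit disk $\mathbb D\subset\R^{a+1}$.

On $|z|\leq1/2$, take the characteristic maps of the cells occurring in $Fe$, with their signs and multiplicities, and join them by small paths in $X^\circ$. The boundary of this singular disk is a sphere in $X^\circ$ with cycle $\partial Fe=\partial e-\partial\gamma_e$. By Lemma~\ref{hurewicz}(ii) it is joined to $f_e$ by a small cellular homotopy in $X^\circ$, which we use to define $G_e$ on $1/2\leq|z|\leq1$.

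The chain of $G_e$ now differs from $Fe+\gamma_e$ by a small $(a+1)$-cycle of $X^\circ$. By Lemma~\ref{hurewicz}(i) we can add a small sphere to $G_e$ inside the outer annulus so that its chain becomes $Fe+\gamma_e+\partial c_{\hat e}$, with $c_{\hat e}$ small. We replace $\hat e$ by $\hat e+c_{\hat e}$ in $D$. If $e$ has level $j$, we attach the $(a+2)$-cell
\[
\hat e=\{(z,u)\mid z\in\mathbb D,\ 0\leq u\leq\tau_j\min(1,2-2|z|)\},
\]
identifying the face $u=0$ with $e$ and attaching the opposite face by $G_e$.

We give the new cells the locations of their generators and compactify by $K$. The result is a $K$-complex $X'\supset X$. It is $1$-regular, since the new cells have dimension at least $3$. Moreover, $C(X')$ is a subcomplex of $D$ spanned by basis elements, and the quotient has one layer fewer.

\emph{Step 3. The semiflow.} On $X$ we keep the given semiflow. In $\hat e$ we let $u$ increase at unit speed, and a point which reaches the opposite face continues from $G_e(z)$. If $|z|\geq1/2$ it passes into $X$, where it remains. Hence a trajectory which enters $\hat e$ through $e$ can go on to another new cell $e'$ only after spending the full time $\tau_j$ in $\hat e$, and then $e'$ occurs in $Fe$. Since $\sum\tau_j=\infty$, this defines a continuous semiflow on $X'\setminus K$.

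Consider a trajectory which starts in a new cell close to $x\in K$. As long as it stays in new cells, these correspond to a sequence of simplices as in Remark~\ref{paths}. By \eqref{shadow} it stays close to the trajectory of $x$ on any given bounded time interval. It passes into $X$ at most once, at a point close to the location of its current cell, and from then on it follows the semiflow of $X$, which is continuous at $K$. So the semiflow is continuous on $X'$.

Finally, the level of a trajectory tends to infinity uniformly with the time that it spends in new cells. If it passes into $X$ late, it does so close to $K$, and it remains close because $K$ is stable in $X$. If it passes into $X$ early, it is attracted uniformly because $X$ is. Thus $K$ attracts $X'$. So $X'$ is a flow complex, and the induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{reduction}
If $(K,\varphi)$ is an attractor of a compact semiflow on an ANR, then it is the global attractor of a semiflow on a compact ANR of dimension at most $d+6$.
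\end{theorem}

\begin{proof}
Let $p=d+1\geq2$, and let $X\subset U$ be the union of $K$ with the telescope of the $p$-skeleta. By Remark~\ref{paths} it is a flow complex. It is $1$-regular because it contains the $2$-skeleton of $U^\circ$.

The complex $C$ is the cone of a chain map $(C/C^p)[-1]\to C^p=C(X)$. Replacing $C/C^p$ by the layered complex of Proposition~\ref{folding}, we get a complex $D\simeq C$ which contains $C(X)$ and has a layered quotient, with layers of degrees between $p+1\geq3$ and $p+4$. As $U$ is regular, $C$ is locally acyclic in positive degrees by Lemma~\ref{hurewicz}(iii), and so is $D$. Proposition~\ref{attaching} gives a regular flow complex of dimension at most $p+5=d+6$. It is an ANR by Lemma~\ref{final}(iii).
\end{proof}

\begin{remark}
The compactness of the semiflow was used to make each $P_j$ finite. This is what allows the infinite sums in Proposition~\ref{folding} to be formed in $\CK$, and we make no claim for semiflows which are not compact.
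\end{remark}

\section{From semiflows on ANR's to flows on manifolds}\label{sec:4}

It remains to make the phase space a manifold and the dynamics invertible. We first thicken a telescope, so that trajectories can merge only on $K$, and then pass to the natural extension.

\begin{theorem}\label{manifold}
Suppose that $(K,\varphi)$ is an attractor of a semiflow on a compact ANR of dimension at most $k$, where $k\geq1$. Then it is an attractor of a flow on a closed manifold of dimension $2k+4$. If $K$ has trivial shape, it is the global attractor of a flow on $\R^{2k+4}$.
\end{theorem}

\begin{proof}
\emph{Step 1. Thickening.} Apply Proposition~\ref{telescope} to the given semiflow, so that now $\dim P_j\leq k$. Embed $P_j$ in $\R^{2k+2}$, and let $V_j$ be a regular neighborhood with its mapping cylinder retraction $\rho_j:V_j\to P_j$.

By general position, $s_j$ can be approximated by a PL embedding of $P_j$ in the interior of $V_{j+1}$. Any two PL embeddings of $P_j$ in $\R^{2k+2}$ are ambient isotopic, so this embedding extends to a homeomorphism of $\R^{2k+2}$. We precompose this homeomorphism with an embedding which squeezes $V_j$ towards $P_j$ along the fibers of $\rho_j$. In this way we obtain an embedding $\sigma_j$ of $V_j$ in the interior of $V_{j+1}$ with $\rho_{j+1}\sigma_j$ as close as we like to $s_j\rho_j$. We choose it so that these two maps are joined by a homotopy whose tracks have images under $a_{j+1}$ of $\delta_j$-diameter at most $2^{-j}$.

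Regard the $\sigma_j$ as inclusions. Then $V=\bigcup V_j$ is an open $(2k+2)$-manifold. By (T1), for $z\in V_j$ the points $a_l\rho_lz$, $l\geq j$, form an approximate orbit. Choose a continuous function $\theta:V\to[t_1,\infty)$ with $\{\theta\leq t_j\}=V_j$ for all $j$, and put
\begin{align*}
N&=\{(z,t)\in V\times\R\mid t\geq\theta(z)\},\\
N'&=\{(z,y,t)\in V\times\R\times\R\mid t\geq\theta(z)+|y|\}.
\end{align*}
These are manifolds with boundary, of dimensions $n=2k+3$ and $n+1$. If $j$ is the least index with $t\leq t_j$, we locate $(z,t)$ and $(z,y,t)$ at a point of $K$ nearest to $a_j\rho_jz$. Let $B=N\cup K$ and $B'=N'\cup K$ be the resulting compacta. By \eqref{shadow}, translation in $t$ extends by $\varphi$ to continuous semiflows on $B$ and $B'$, with $K$ as global attractor.

The subset $\bigcup V_j\times[t_j,t_{j+1}]$ of $N$ is the telescope of the $\sigma_j$, so its union with $K$ is $K$-homotopy equivalent to $U$. Let $\eta$ be a positive continuous function with $\eta\geq\tau_j$ on $[t_j,t_{j+1}]$ and $\eta(t)\to0$ as $t\to\infty$. The $K$-homotopy $(z,t)\mapsto(z,t+s\eta(t))$ pushes $N$ into this telescope and preserves the telescope. Contracting $y$ deforms $N'$ onto $N$. By Lemma~\ref{final}, $B$ and $B'$ are therefore ANR's in which $K$ is a Z-set.

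The same translation by $s\eta(t)$ pushes $N$ and $N'$ instantly off their boundaries. Hence $K\cup\partial N$ is a Z-set in $B$, and
\[
\Sigma=K\cup\partial N'
\]
is a Z-set in $B'$.

\emph{Step 2. A closed manifold.} Forgetting $y$ maps each of the halves $y\geq0$ and $y\leq0$ of $\Sigma$, both taken to include $K$, homeomorphically onto $B$. So $\Sigma$ is the double of $B$ along $K\cup\partial N$. By (M1) it is a closed $n$-manifold. Let $B''$ be a second copy of $B'$ and put
\[
M=B'\cup(\Sigma\times[0,\infty])\cup B'',
\]
where $B'$ is attached along $\Sigma\times\{0\}$ and $B''$ along $\Sigma\times\{\infty\}$. By (M1) again, $M$ is a closed $(n+1)$-manifold.

Define a semiflow $\psi$ on $M$ as follows. It is stationary on $B''$. On $\Sigma\times(0,\infty)$ it decreases the second coordinate at unit speed until $B'$ is reached. On $B'$ it is the semiflow of Step~1. Then $K$ attracts every compact subset of $M\setminus B''$.

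A point of $N'$ has a unique past in $N'$, which ends on $\partial N'$, and from there it has a unique past along the collar. It follows that every point of $M\setminus K$ has exactly one preimage under $\psi_1$. For $x\in K$ the preimage is the arc
\[
\{(\varphi_{-s}x,1-s)\mid0\leq s\leq1\}\subset\Sigma\times[0,\infty].
\]

\emph{Step 3. The natural extension.} By (M2), the space $\widehat M$ of backward trajectories of $\psi$ is homeomorphic to $M$. It carries the shift flow. The backward trajectories contained in $K$ form an invariant compactum $\widehat K$, on which the shift is conjugate to $\varphi$.

Let $A$ be a compact subset of the open set $\{x\in\widehat M\mid x(0)\notin B''\}$, which contains $\widehat K$. The points $\psi_tx(0)$ with $x\in A$ tend to $K$ uniformly. So every limit of shifts of points of $A$, by times tending to $+\infty$, is a backward trajectory in $K$. Thus $\widehat K$ attracts $A$, and it is an attractor.

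\emph{Step 4. Trivial shape.} If $K$ has trivial shape, then $B$ and $B'$ are contractible. So is $V$, which is homotopy equivalent to $N$ and hence to $B$. Thus $\Sigma\setminus K\cong V\times\R$ is a contractible $n$-manifold. The exact sequence relating its cohomology with compact supports to the \v Cech cohomology of $\Sigma$ and $K$ shows that $\Sigma$ is a homology sphere. Since $\dim K\leq n-2$, loops in $\Sigma$ can be pushed off $K$, and so $\Sigma$ is simply connected. By (M3) it is a sphere.

We may now repeat Steps 2 and 3 with $B''$ replaced by a single point $\infty$, that is, attaching a ball to $B'$. By (M1) and (M3) the resulting space $M$ is a sphere, and so is $\widehat M$. The only backward trajectory with $x(0)=\infty$ is the constant one. Its complement in $\widehat M$ is invariant and homeomorphic to $\R^{2k+4}$, and by Step~3 it has $\widehat K$ as global attractor.
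\end{proof}

\begin{lemma}\label{history}
The natural extension of a semiflow, or of a map, on a compact ANR $A$ is the global attractor of a semiflow, respectively of a map, on a compact ANR.
\end{lemma}

\begin{proof}
For a map $G$, embed $A$ in the Hilbert cube $Q$ and use the map $(x_0,x_1,\ldots)\mapsto(Gx_0,x_0,x_1,\ldots)$ on $A\times Q^{\mathbb N}$.

For a semiflow $\psi$, the functions $\int_0^\varepsilon f(\psi_sx)\,ds$, with $f$ continuous and $\varepsilon>0$, separate points and are Lipschitz along trajectories. So there is an embedding $g:A\to\R^{\mathbb N}$ whose coordinates are $1$-Lipschitz along trajectories. Let $X$ be the space of pairs $(x,\gamma)$, where $x\in A$ and $\gamma:(-\infty,0]\to\R^{\mathbb N}$ has $1$-Lipschitz coordinates and satisfies $\gamma(0)=g(x)$. We use the compact-open topology. Subtracting $\gamma(0)$ identifies $X$ with the product of $A$ and a compact convex set, so $X$ is a compact ANR.

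Let time $t$ act by sending $(x,\gamma)$ to $(\psi_tx,\gamma_t)$, where $\gamma_t(s)=\gamma(s+t)$ for $s\leq-t$ and $\gamma_t(s)=g(\psi_{s+t}x)$ for $s\geq-t$. The global attractor is the intersection of the images of $X$. It consists of the pairs $(\xi(0),g\circ\xi)$ with $\xi\in\widehat A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{reduction} shows that (a) implies (c). Theorem~\ref{manifold}, with $k=d+6$, shows that (c) implies (d) and gives the last assertion. Clearly (d) implies (a). In the situation of (c) every backward trajectory lies in $K$, so the natural extension is conjugate to $\varphi$ and (b) holds. Finally, (b) implies (a) by Lemma~\ref{history}.
\end{proof}

\section{Homeomorphisms and non-saddle sets}\label{sec:5}

We close with some consequences. The first one answers the question of \cite{RS} for compact maps.

\begin{theorem}\label{discrete}
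Let $f$ be a homeomorphism of a compactum $K$ with $\dim K\leq d$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $(K,f)$ is an attractor of a compact map on an ANR.
\item[(b)] $f$ is conjugate to the natural extension of a map of a compact ANR.
\item[(c)] $(K,f)$ is an attractor of a homeomorphism of a manifold of dimension $2d+18$.
\end{enumerate}
If they hold and $K$ has trivial shape, then $(K,f)$ is the global attractor of a homeomorphism of $\R^{2d+19}$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Suppose that (a) holds for a map $G$. Choose an open neighborhood $O$ attracted by $K$ such that the closure $C$ of $G(O)$ is a compact subset of $O$. Embed $C$ in the Hilbert cube. The inclusion $C\to O$ extends to a map $r:A\to O$, where $A$ is a compact ANR neighborhood of $C$ in the cube. Let $b:O\to C\subset A$ be given by $G$. Then $rb=G|_O$, so $br:A\to A$ and $G|_O$ have conjugate natural extensions. The latter is conjugate to $f$, and (b) follows.

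Suppose that (b) holds. By Lemma~\ref{history}, $(K,f)$ is the global attractor of a map of a compact ANR. The mapping torus of this map is a compact ANR, and its suspension semiflow has as global attractor the suspension $K_f$ of $f$. Since $\dim K_f\leq d+1$, Theorem~\ref{main} realizes $K_f$ as an attractor of a flow $\Phi$ on a manifold of dimension $2d+18$.

Extend the projection $K_f\to\R/\mathbb Z$ to a map $c$ on a positively invariant open neighborhood $O$ attracted by $K_f$. Let $\Delta_s(x)\in\R$ be the increment of $c$ along the trajectory of $x$ during the time $[0,s]$. After shrinking $O$ we have $\Delta_1\geq1/2$. The map
\[
c'(x)=c(x)+\int_0^1\Delta_s(x)\,ds-\frac12
\]
agrees with $c$ on $K_f$ and has derivative $\Delta_1$ along trajectories. Hence $\Sigma=\{c'=0\}$ is a section of the flow in $O$. The product $\Sigma\times\R$ is a manifold of dimension $2d+18$, and the first return map is an open embedding of $\Sigma$ in itself. It restricts to $f$ on $K$, and $K$ attracts $\Sigma$.

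Let $\Sigma_\infty$ be the direct limit of $\Sigma$ under this embedding. The return map becomes a homeomorphism $h$ of $\Sigma_\infty$ with global attractor $K$. Then $(x,y)\mapsto(hx,y/2)$ on the manifold $\Sigma_\infty\times\R$ proves (c). If $K$ has trivial shape, this manifold is contractible. By (M3) its product with one more contracted line is $\R^{2d+19}$.
\end{proof}

Recall that an isolated invariant set of a flow is \emph{non-saddle} exactly when it has an isolating block $N=N^+\cup N^-$, where $N^+$ and $N^-$ consist of the points whose positive, respectively negative, semitrajectory stays in $N$ \cite{GMRS,Ba}. In large codimension we can now say which flows these sets carry.

\begin{corollary}\label{nonsaddle}
Let $\varphi$ be a flow on a continuum $K$ with $\dim K\leq d$, where $d\geq1$, and let $n\geq2d+16$. Then $(K,\varphi)$ is conjugate to an isolated non-saddle set of a flow on an $n$-manifold if and only if $\varphi$ or its reverse flow is conjugate to the natural extension of a semiflow on a compact ANR.
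\end{corollary}

\begin{proof}
Attractors and repellers are isolated non-saddle sets. So the condition is sufficient by Theorem~\ref{main}, after multiplying by a linear contraction to reach dimension $n$.

Conversely, let $O$ be a connected open neighborhood of $K$ contained in a block $N=N^+\cup N^-$. Since $\dim K\leq n-2$, the set $O\setminus K$ is connected. It is covered by its intersections with $N^+$ and $N^-$, which are disjoint and relatively closed. Hence $O\subset N^+$ or $O\subset N^-$. So $K$ is an attractor or a repeller, and Theorem~\ref{main} applies.
\end{proof}

The last two examples concern the hypothesis and the dimension in Theorem~\ref{main}.

\begin{example}\label{fan}
The conditions of Theorem~\ref{main} cannot be replaced by a condition on the shape of $K$. Let $K$ be the cone over a Cantor set $C$. Let $\varphi$ fix the vertex and the points of $C$, and move every other point along its generator towards $C$. Then $K$ is contractible and one-dimensional, and $C$ is an attractor of $\varphi$. If $(K,\varphi)$ were an attractor of a flow on a manifold, $C$ would be one as well. This is impossible by \cite{GS}, since $C$ does not have the shape of a finite polyhedron.
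\end{example}

\begin{example}\label{flores}
Let $K$ be the cone over the join of $d$ three-point sets, with the stationary flow. It is a contractible polyhedron of dimension $d$, and it satisfies condition (b) of Theorem~\ref{main} trivially. Its deleted join is the sphere $S^{2d}$ with the antipodal action, so $K$ does not embed in $\R^{2d-1}$ by the Borsuk--Ulam theorem \cite[Chapter~5]{Ma}. Hence the least $n$ such that $\R^n$ realizes all the global attractors of dimension $d$ covered by Theorem~\ref{main} lies between $2d$ and $2d+16$.
\end{example}

\end{document}
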